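# Competing Bandits: The Price of Competition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Platforms that learn from their users must also compete for them. We determine what this costs in equilibrium when each firm may choose *any* bandit algorithm.

We first consider a large market with $N$ firms, $T$ users, and logit choice with sensitivity $\beta$. For every prior, the equilibrium learning curve is unique: it minimizes the sum of exponentiated instantaneous regrets. For essentially all independent priors, the market's regret is $\Theta(\min\{T,\,N(\mathrm{OPT}(T/N)+\beta)\})$, where $\mathrm{OPT}$ is the optimal Bayesian regret. Thus the price of competition is additive and linear in $\beta$. The same linear price arises with individual users who see market shares, for i.i.d. priors.

For finite-support priors, either a short head start or a fraction of random users reduces this price to $O(\log\beta)$. But random users also start an arms race in exploration. In the HardMax&Random model of Aridor, Mansour, Slivkins and Wu, every mixed equilibrium has linear regret, because the firms explore too much.

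## 1 Introduction

An online platform improves by experimenting on its users, and its users can leave. An experiment that lowers today's quality sends some of them to a rival, along with the data they would have generated. Aridor et al. (2020) turned this tension into a game between bandit algorithms. They showed that perfectly discerning users force both firms to be greedy, and that noisier users let a much better algorithm prevail over a fixed menu of worse ones. Their simulations suggest that a first-mover advantage also helps.

These results leave the quantitative question open: **if firms may choose any algorithm, how much regret does the market suffer in equilibrium, and how does it depend on the intensity of competition?**

**Our model.** There are $N$ firms (*principals*) facing the same Bayesian bandit problem. Each commits to an algorithm, learns only from its own users (*agents*), and maximizes its market share. Agents compare Bayesian-expected rewards using the logit rule. Its sensitivity $\beta$ measures the intensity of competition, from uniform choice at $\beta=0$ to the HardMax rule at $\beta=\infty$. Our main variant has a continuum of agents. Two other variants have individual agents, and one of these is exactly the Bayesian model of Aridor et al.

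**Results: the price of competition.**

**(i)** We solve the game for every prior, every $\beta$ and every $N$. In all equilibria, each principal minimizes
$$\sum_{k\le T/N}\exp\big(\beta\cdot \mathrm{BIR}(k)\big),$$
where $\mathrm{BIR}(k)$ is its Bayesian instantaneous regret at step $k$. In effect, a principal discounts the future at a rate equal to $\beta$ times its own speed of learning.

**(ii)** We find the resulting regret up to constant factors. Each principal incurs $O(\mathrm{OPT}+\beta)$ for every prior, and this is tight for essentially all independent priors. So the market's regret is linear in $T$ exactly when $N\beta=\Omega(T)$.

**(iii)** The linear price is not caused by the continuum. It also holds, for i.i.d. priors and $\beta\gtrsim\log T$, when individual agents arrive one at a time and see market shares.

**Results: two ways to weaken competition.** We state these for finite-support priors.

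**(iv)** A head start of $O(\log\beta)$ steps reduces the regret to $O(\log\beta T)$. When $\beta\gtrsim\log T$, it also gives the incumbent almost the whole market.

**(v)** If a constant fraction of agents choose at random, the regret is $\Theta(\min\{T,\log\beta T\})$. The lower bound holds in the original model of Aridor et al. At $\beta=\infty$, which is their HardMax&Random rule, every algorithm with $o(T)$ regret loses to one that explores for a constant fraction of the time. Every mixed equilibrium then has regret $\Omega(T)$.

**Significance.** To our knowledge, these are the first tight bounds on equilibrium regret as a function of the intensity of competition. They cover all algorithms, without monotonicity or dominance assumptions. They also address three matters left open by Aridor et al.: more than two firms, a proof of the first-mover effect, and mixed equilibria under HardMax&Random. In the last case, the welfare conclusion suggested by fixed menus is reversed.

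## 2 Related work

**Exploration.** See Slivkins (2019) and Lattimore and Szepesvári (2020) for background. We use the analysis of Thompson Sampling by Russo and Van Roy (2016). Lemma 1 is a quantitative form of the known failure of the greedy algorithm (Slivkins, 2019, Ch. 11; Banihashem et al., 2023). Inequality (9) is a Bayesian version of the tradeoff between simple and cumulative regret of Bubeck et al. (2011), proved by the change of measure of Lai and Robbins (1985).

The objective in (i) is the inequality-averse welfare function of Kolm (1976). Related objectives have been imposed on bandit algorithms for reasons of fairness (Barman et al., 2023; Krishna et al., 2024; Sarkar et al., 2026). That work bounds the worst-case shortfall in the objective. Here the objective arises from competition, and we bound the ordinary regret of its optimizer.

**Exploration and competition.** The closest work is Aridor et al. (2020), whose theory originates in Mansour et al. (2018). They find the equilibrium among all algorithms for HardMax. For SoftMax and HardMax&Random, they find it on menus in which one algorithm dominates the rest. For HardMax&Random, they also show that pure equilibria typically do not exist among monotone algorithms.

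Jagadeesan et al. (2023) consider long-lived users who choose a platform once, and determine the range of their equilibrium utilities. Brânzei and Peres (2021) show that zero-sum players who see each other's actions explore less than a single player. Neither paper studies how regret scales with users' sensitivity.

**Competition and choice models.** Models of learning-by-doing (Cabral and Riordan, 1994; Besanko et al., 2019) fix the learning curve and let firms choose prices. Our firms choose the curve. The logit rule is a case of Luce (1959). Section 4.4 uses Rubin's exponential embedding of urn processes (Davis, 1990), and Theorem 1 rests on its deterministic analogue.

## 3 Our model in detail

**Principals.** There are $N\ge2$ principals and $K\ge2$ arms. The mean rewards $\mu\in[0,1]^K$ are drawn from a common prior, and $\mu^*=\max_a\mu_a$. At each *local step* $k$, a principal's algorithm chooses an arm $a_k$ and observes a Bernoulli reward with mean $\mu_{a_k}$. It observes nothing else, and it may randomize.

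We summarize an algorithm by its *curve* $b=(b_1,b_2,\dots)$, where
$$b_k=\mathrm{BIR}(k)=\mathbb E[\mu^*-\mu_{a_k}].$$
On a finite horizon, the set of all curves is the convex hull of finitely many points.

**Agent response.** Agents know the prior, the algorithms and their own arrival times. They see no rewards. Let $B_i$ be the $\mathrm{BIR}$ that an agent expects from principal $i$. A *logit* agent chooses $i$ with probability proportional to $\exp(-\beta B_i)$, where $0<\beta<\infty$. Section 4.6 adds agents who choose uniformly at random.

**Market variants.**

- In the *large market*, infinitesimal agents arrive at unit rate during $[0,T]$. Each local step serves one unit mass of agents. Market shares are deterministic, so $B_i$ is the $\mathrm{BIR}$ of principal $i$'s current step. Principal $i$ may have a *head start* of $X_i\in\mathbb N$ steps, served before time $0$.
- In the *public-shares market*, $T$ agents arrive one by one, and each uses one local step. They see the number $n_i$ of agents each principal has served, so $B_i=b^i_{n_i+1}$.
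- In the *hidden-shares market*, they do not see these counts, so $B_i=\mathbb E[b^i_{n_i+1}]$. This is the Bayesian-choice model of Aridor et al.

In all three variants, agents' choices are independent of $\mu$ and of the algorithms' internal randomness.

**Competition game.** Principals choose algorithms simultaneously, and each maximizes the expected number of agents it attracts. A mixed strategy draws an algorithm, which is then revealed to the agents. *Equilibrium* means mixed Nash equilibrium. For finite $\beta$, payoffs are continuous in the curves, so equilibria exist (Glicksberg, 1952). The *market regret* is the expected total of $\mu^*-\mu_a$ over all agents served, including those in a head start.

### 3.1 Discussion

A step in the large market represents an experiment on a cohort of users. The cohort produces one noisy observation, and individual choices average out.

The large and public-shares markets have one feature in common: agents know how much data each principal has. Our bounds that are linear in $\beta$ use this feature, and we do not claim them for the hidden-shares market.

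## 4 Theoretical results

This section gives the statements and the main ideas. Proofs not given here are in Appendix A.

### 4.1 Preliminaries

For a given algorithm, let $\mathrm{Reg}(n)=\sum_{k\le n}b_k$. Let $\mathrm{OPT}(n)$ be its minimum over all algorithms. The *weight* of step $k$ is $w_k=\exp(\beta b_k)$.

Let $H_k$ be the history before step $k$, and define
$$\ell_k=\mathbb E\Big[\mu^*-\max_a\mathbb E[\mu_a\mid H_k]\Big],\qquad \mathrm{cost}_k=b_k-\ell_k\ge0.$$
Thus $\ell_k$ is the loss from missing information, and $\mathrm{cost}_k$ is the immediate cost of exploration. By Jensen's inequality, $\ell_k$ is non-increasing.

We use one fact about Thompson Sampling. For every prior, its curve $g$ satisfies
$$\sum_{k\ge1}g_k^2\le\tfrac12K\ln K.\tag{1}$$
This follows from the information-ratio bound $K/2$ and the chain rule (Russo and Van Roy, 2016, Proposition 3 and the proof of Proposition 1).

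**Assumptions.** Call a prior *regular* if the means are independent, lie in $(0,1)$, are almost surely distinct, and no arm is almost surely best. All independent Beta priors are regular. Under a regular prior, learning has a cost.

**Lemma 1.** *For every regular prior there is $\kappa>0$ such that every algorithm satisfies $\ell_n+\sum_{k<n}\mathrm{cost}_k\ge\kappa$ for all $n$.*

Asymptotic notation hides constants that depend on the prior, but not on $T$ or $\beta$.

### 4.2 Logit response function: the equilibrium

Consider the large market. For a curve $b$ and $x\in[0,T]$, define
$$F_i(b,x)=\int_{X_i}^{X_i+x}w_{\lceil u\rceil}\,du,\qquad \Phi_i(x)=\min_bF_i(b,x).$$
Each $F_i(b,\cdot)$ starts at $0$ and has slopes in $[1,e^\beta]$, so $\Phi_i$ is continuous and strictly increasing. Hence there are unique $x_1,\dots,x_N$ and $\tau$ with
$$\textstyle\sum_ix_i=T,\qquad \Phi_1(x_1)=\dots=\Phi_N(x_N)=\tau.$$
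Call an algorithm *safe* for principal $i$ if its curve satisfies $F_i(b,x_i)=\tau$.

**Theorem 1.** *Consider the large market with logit agents, any prior and any head starts. A strategy profile is an equilibrium if and only if every principal almost surely chooses a safe algorithm. Principal $i$ then attracts mass $x_i$.*

*In particular, suppose there are no head starts and $n=T/N$ is an integer. Then in every equilibrium, every principal's curve on steps $1,\dots,n$ is the unique minimizer of $\sum_{k\le n}\exp(\beta b_k)$.*

*Proof.* Fix the curves $b^1,\dots,b^N$. Let $n_i(t)$ be the mass that principal $i$ attracts during $[0,t]$, and let $W_i(t)$ be the weight of its current step. The logit rule gives $\dot n_i=W_i^{-1}/\sum_jW_j^{-1}$. Therefore
$$\frac{d}{dt}F_i\big(b^i,n_i(t)\big)=\frac1{\sum_jW_j^{-1}},$$
which does not depend on $i$. So all the numbers $F_i(b^i,n_i(T))$ have a common value $\tau'$.

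We have $\Phi_j(n_j(T))\le\tau'$ for all $j$, and $\sum_jn_j(T)=\sum_jx_j$. It follows that $\tau'\ge\tau$. Moreover, $\tau'=\tau$ forces $n_j(T)=x_j$ for all $j$, in which case all the algorithms are safe. Hence a safe algorithm attracts at least $x_i$, and strictly more if some rival's algorithm is not safe.

If all principals are safe, a deviator leaves at least $x_j$ to each rival $j$, so it cannot gain. Conversely, in any equilibrium each principal gets at least $x_i$ in expectation, and hence exactly $x_i$. Switching to a safe algorithm is not profitable, so its rivals must be safe almost surely. Uniqueness of the curve follows from strict convexity. ∎

The first-order condition explains what competition does.

**Corollary 1.** *Without head starts, the equilibrium curve $b$ minimizes $\sum_{k\le n}w_kb'_k$ over all curves $b'$, where $w_k=\exp(\beta b_k)$ is held fixed. That is, the equilibrium algorithm is Bayesian-optimal for the discount factors*
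$$w_{k+1}/w_k=\exp\big(-\beta(b_k-b_{k+1})\big).$$

### 4.3 The price of competition

Corollary 1 suggests a speed limit. A principal that improves by much more than $1/\beta$ per step discounts heavily, and so stops exploring. A principal that improves by much less is patient, and so explores. Removing a constant amount of $\mathrm{BIR}$ should therefore take about $\beta$ steps. Our main theorem confirms the resulting regret.

**Theorem 2.** *Consider the large market with logit agents, no head starts, and integer $n=T/N$. For every prior, each principal's equilibrium algorithm satisfies*
$$\mathrm{Reg}(n)\le8\,\mathrm{OPT}(n)+16\,\beta K\log_2K.$$
*For every regular prior, it also satisfies $\mathrm{Reg}(n)\ge\min\{\kappa n/2,\ \kappa^2\beta/30\}$. Hence the market regret in every equilibrium is*
$$\Theta\Big(\min\big\{T,\ N\big(\mathrm{OPT}(T/N)+\beta\big)\big\}\Big),$$
*with constants that do not depend on $N$.*

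The difficulty is that the equilibrium curve has no closed form and is not known to be monotone. We use only the fact that it is optimal for its own weights. The next lemma allows these weights to be approximate, which we need later.

**Lemma 2.** *Let $1\le h\le n$ and $C\ge1$. Suppose a curve $b$ minimizes $\sum_{k\le n}\lambda_kb'_k$ over all curves $b'$, where $0\le\lambda_k\le w_k$ for all $k$, and $\lambda_k\ge w_k/C$ for $k\le h$. Then:*

*(a) For every $\eta\in(0,1]$,*
$$\mathrm{Reg}(h)\le4C\,\mathrm{OPT}(n)+\eta\,\mathrm{Reg}(n)+4C^2\beta K\log_2(K)/\eta.$$

*(b) If the prior is regular, then $\mathrm{Reg}(n)\ge\min\{\kappa h/2,\ \kappa^2\beta/(30C)\}$.*

For (a), we group steps of similar weight and compare $b$ with an algorithm that learns afresh within each group. For (b), we compare $b$ with algorithms that stop exploring at various steps. This bounds the total cost of exploration by $O(\mathrm{Reg}(n)/\beta)$, whereas Lemma 1 requires a constant total cost.

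Theorem 2 follows from Corollary 1 and Lemma 2 with $C=1$, $h=n$ and $\eta=1/2$, together with $\mathrm{OPT}(n)\le\mathrm{Reg}(n)\le n$.

### 4.4 Individual agents

With individual agents, the market no longer splits evenly. For large $\beta$, one principal typically wins the first agent and keeps all the others. Even so, the winner learns slowly.

**Theorem 3.** *Consider the public-shares market with logit agents. Suppose the means are i.i.d. from an atomless distribution on $(0,1)$. There is a constant $\beta_0$ such that for all $T\ge2$ and $\beta\ge\beta_0\ln T$, every equilibrium has market regret*
$$\Theta\big(\min\{T,\ \mathrm{OPT}(T)+\beta\}\big).$$
*Here $\beta_0$ and the hidden constants may also depend on $N$.*

We show that every equilibrium algorithm is Bayesian-optimal for weights within a constant factor of $(T-k+1)\,w_k$, and then apply Lemma 2. The theorem concerns exact equilibria. After the market tips, the incentives that determine the winner's algorithm are very small.

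### 4.5 First-mover advantage

Return to the large market with two principals. Give the incumbent a head start $X$ and the entrant none. Let $S(X)$ be the minimum of $\ell_{X+1}$ over all algorithms, that is, the optimal simple regret after $X$ steps.

**Theorem 4.** *Fix a prior with $S(0)>0$, and let $X$ satisfy $S(X)\le S(0)/2$. In every equilibrium, the market regret is at most*
$$X+6\beta\,S(X)\,\mathrm{OPT}(T)+O\big(\mathrm{OPT}(T)+\log T\big).$$
*If $\beta>2\ln(T)/S(0)$, the entrant attracts less than one unit of agents.*

For a regular prior with finite support, $S(X)$ decays exponentially and $\mathrm{OPT}(T)=\Theta(\log T)$ (see Appendix A.5). A head start of order $\log\beta$ then gives regret $O(\log\beta T)$.

For any prior, $S(X)\le\mathrm{OPT}(X)/X$. So for large $\beta\le T$, a head start $X=\lceil\sqrt\beta\rceil$ gives regret $O(\sqrt\beta\,\mathrm{OPT}(T)^2+\log T)$.

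### 4.6 Random agents: an arms race

Consider two principals with no head starts, and fix $\epsilon\in(0,\frac12)$. An agent now chooses principal 1 with probability $f(B_2-B_1)$, where
$$f(x)=\epsilon+\frac{1-2\epsilon}{1+e^{-\beta x}},\qquad\beta\in[1,\infty].$$
For finite $\beta$, this is a SoftMax response function in the sense of Aridor et al. For $\beta=\infty$, with $f(0)=\frac12$, it is their HardMax&Random.

In a *$\delta$-equilibrium*, no deviation gains more than $\delta T$ agents. *Explore-First* with parameter $L$ plays the arms in a random cyclic order for $L$ steps, and then commits to the empirically best arm.

**Theorem 5.** *Fix a regular prior with finite support, and let $\delta=(\frac12-\epsilon)/40$. Constants below may depend on $\epsilon$.*

*(a) In the hidden-shares market and in the large market, every $\delta$-equilibrium has market regret $\Omega(\min\{T,\log\beta T\})$. This remains true if the principals are restricted to any common menu that contains the Explore-First algorithms.*

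*(b) In the large market with finite $\beta$, every equilibrium has market regret $O(\min\{T,\log\beta T\})$.*

Random agents guarantee each principal a supply of data, however poor its service. A principal can use this supply to become more accurate than its rival, and then attract all the discerning agents. To resist, the rival must bring its own $\mathrm{BIR}$ down to about $1/\beta$, or to $e^{-\Omega(T)}$ if that is larger. Reaching a $\mathrm{BIR}$ of $\eta$ costs regret $\Omega(\log(1/\eta))$.

**Corollary 2.** *In the HardMax&Random model of Aridor et al., with a regular finite-support prior, every exact or $\delta$-equilibrium has regret $\Omega(T)$. With probability at least $0.4$, each principal's algorithm reaches $\mathrm{BIR}$ at most $e^{-\Omega(T)}$ within $T/2$ steps.*

So the loss comes from too much learning. The optimal regret here is only $\Theta(\log T)$.

This is consistent with the theorem of Aridor et al. that a dominating algorithm wins. Their menu stays fixed as $T$ grows, whereas our winning deviation explores for $\Theta(T)$ steps. That deviation has a non-increasing curve for large $T$, so restricting to monotone algorithms does not prevent it.

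At $\beta=\infty$ payoffs are discontinuous, and we do not assert that the unrestricted game has an equilibrium. Equilibria do exist on every finite menu. They also exist for every finite $\beta$, and Theorem 5 gives linear regret once $\beta\ge e^T$.

### 4.7 Economic implications

For a large duopoly market with a regular finite-support prior and $\beta\ge2$, the results are as follows.

| Market structure | Equilibrium regret |
|---|---|
| Simultaneous entry | $\Theta(\min\{T,\ \beta+\log T\})$ |
| Head start of order $\log\beta$ | $O(\log\beta+\log T)$ |
| A constant fraction of random agents | $\Theta(\min\{T,\ \log\beta+\log T\})$ |

Up to constants, sharper competition never lowers regret in the first or third row. Both remedies reduce its price exponentially. The head start does so while excluding the entrant, so better welfare and a barrier to entry arrive together, as in the simulations of Aridor et al. Random agents keep both principals in the market. But as $\beta\to\infty$, they replace too little exploration with too much, and regret is again linear.

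### 4.8 Extensions

The following remarks concern the large market without random agents.

**Reacting to market shares.** Suppose algorithms may also observe the history of market shares. Shares remain deterministic, so each principal still follows some ordinary curve in any play of the game. The proof of Theorem 1 then gives the same equilibrium outcomes.

**Other choice rules and feedback.** The characterization by safe algorithms holds for any Luce rule, where shares are proportional to a positive continuous function $\varphi(B_i)$. One replaces $w_k$ by $1/\varphi(b_k)$. It also holds for any learning problem with a compact set of curves.

**Prices.** Suppose a principal commits to a price, possibly negative, for each local step and maximizes revenue. Agents respond to expected reward minus price. Against pure rivals, any best response minimizes ordinary regret over the agents it serves. Otherwise, it could switch to a better algorithm and adjust prices to preserve each step's net value. Shares would be unchanged, and revenue would rise by the regret saved.

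## 5 Conclusions

Competition for users acts on a learning firm like discounting, at a rate set by its own progress. With logit users, this adds regret of order $\beta$ per firm. Sheltering some traffic from competition can reduce the price to order $\log\beta$. With perfectly discerning users, however, permanently sheltered traffic produces an arms race with linear regret.

Two questions remain open. The first is the rate for pure logit agents in the hidden-shares market, where uncertainty about the counts changes the weights. The second is the rate with random agents and continuous priors, where $\mathrm{BIR}$ cannot be made exponentially small.

## Appendix A. Full proofs for Section 4

**Some notation.** Write $z_+=\max\{z,0\}$. Let $\underline\mu_a$ and $\overline\mu_a$ be the smallest and largest points in the support of $\mu_a$. The *class* of step $k$ is $\lfloor\log_2w_k\rfloor$.

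**A family of deviations.** Suppose $b$ minimizes $\sum_{k\le n}\lambda_kb'_k$ for some weights $\lambda_k\ge0$. Fix a step $m$ and disjoint sets $D_0,D_1,\ldots\subseteq\{m,\dots,n\}$ with union $D$. Consider the following algorithm:

- Before step $m$, follow the original algorithm.
- On the steps in each $D_i$, run a separate, fresh copy of the optimal algorithm for horizon $|D_i|$.
- On all other steps, play an arm that maximizes $\mathbb E[\mu_a\mid H_m]$.

Its $\mathrm{BIR}$ on steps of the last kind is $\ell_m$. By the optimality of $b$,
$$\sum_{k\ge m,\ k\notin D}\lambda_k(b_k-\ell_m)+\sum_{k\in D}\lambda_kb_k\ \le\ \sum_i\mathrm{OPT}(|D_i|)\max_{k\in D_i}\lambda_k.\tag{2}$$

### A.1 The cost of learning: proof of Lemma 1

Choose an arm $a$ that maximizes $\underline\mu_a$. If there are several, choose one with no atom at that point. This is possible because the means are independent and almost surely distinct. Since $a$ is not almost surely best, some $j\ne a$ has $\overline\mu_j>\underline\mu_a$. By the choice of $a$, we have $\mu_a>\underline\mu_j$ almost surely.

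Give each arm an infinite tape of rewards, read one entry per pull. By independence, an arm's posterior mean depends only on the entries read from its own tape. Along the tape of $a$, the posterior means all exceed $\underline\mu_j$ and converge to $\mu_a$. So their infimum $I$ satisfies $\underline\mu_j<I\le\mu_a$ almost surely.

Let $M=\max_{i\ne j}\mu_i$. Since $\underline\mu_i<\overline\mu_j$ for all $i$, we have $\Pr[M<\overline\mu_j]>0$. Hence, for some $\gamma>0$, the event
$$G=\{I\ge\underline\mu_j+2\gamma,\ \ M\le\overline\mu_j-2\gamma\}$$
has positive probability. It does not involve arm $j$.

Let $Z$ be the event that the first $s$ entries on the tape of $j$ are zero. Choose $s$ large enough that $\mathbb E[\mu_j\mid Z]\le\underline\mu_j+\gamma$. Conditioning on $Z$ preserves the support of $\mu_j$, so
$$\rho:=\min\big\{\Pr[\mu_j\le\underline\mu_j+\gamma\mid Z],\ \Pr[\mu_j\ge\overline\mu_j-\gamma\mid Z]\big\}>0.$$

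Fix an algorithm and a step $n$. Let $E$ be the event that it pulls $j$ more than $s$ times before step $n$. On $G\cap Z\cap E$, the $(s+1)$-st pull of $j$ gives up at least $\gamma$ in posterior mean. Thus
$$\textstyle\sum_{k<n}\mathrm{cost}_k\ge\gamma\Pr[G\cap Z\cap E].$$

Now condition on $Z$, on the algorithm's random seed, and on the means and tapes of the arms other than $j$. This determines $G$, $E$ and $M$. Outside $E$, it also determines the arm $\hat a$ with the largest posterior mean at step $n$. The conditional law of $\mu_j$ is its law given $Z$. On $G\setminus E$ there are two cases:

- If $\hat a=j$, then $\mu^*-\mu_{\hat a}\ge\gamma$ whenever $\mu_j\le\underline\mu_j+\gamma$, because $M\ge I$.
- If $\hat a\ne j$, then $\mu^*-\mu_{\hat a}\ge\gamma$ whenever $\mu_j\ge\overline\mu_j-\gamma$.

Therefore $\ell_n\ge\gamma\rho\Pr[(G\cap Z)\setminus E]$. Adding the two bounds proves the lemma with $\kappa=\gamma\rho\Pr[G]\Pr[Z]$. ∎

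### A.2 The price of competition: proof of Lemma 2

**Part (a).** Let $D_i$ be the set of steps $k\le n$ of class $i$, and let $n_i=|D_i|$. Let $r_i=\sum_{k\in D_i}b_k$, and let $r'_i$ be the same sum restricted to $k\le h$.

Fix a nonempty class $j$. Apply (2) to the sets $D_0,\dots,D_j$, with $m$ the first step in their union. Every later step $k$ outside the union has $b_k>b_m\ge\ell_m$, so the first sum in (2) is nonnegative. This gives
$$\frac{2^j}{C}\,r'_j\le\sum_{i\le j}2^{i+1}\,\mathrm{OPT}(n_i).$$
Dividing by $2^j/C$ and summing over $j$,
$$\mathrm{Reg}(h)\le4C\sum_{i\ge0}\mathrm{OPT}(n_i).\tag{3}$$

The term $i=0$ is at most $\mathrm{OPT}(n)$. For $i\ge1$, put $\theta=\eta\ln2/(4C\beta)$ and compare with Thompson Sampling:
$$\mathrm{OPT}(n_i)\le\sum_{k\le n_i}g_k\le i\theta n_i+\sum_{k\ge1}(g_k-i\theta)_+.$$
Steps of class $i$ have $b_k\ge i\ln2/\beta$, so $i\theta n_i\le\eta r_i/(4C)$. Also $\sum_{i\ge1}(g_k-i\theta)_+\le g_k^2/(2\theta)$. By (1),
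$$4C\sum_{i\ge1}\mathrm{OPT}(n_i)\le\eta\,\mathrm{Reg}(n)+\frac{CK\ln K}{\theta}.$$
Substituting into (3) proves (a).

**Part (b).** Write $R=\mathrm{Reg}(n)$, so $\mathrm{OPT}(n)\le R$. Let $Q=\{k\le n:b_k\ge\kappa/4\}$, so $|Q|\le4R/\kappa$. Let $P=\{k\le h:\ell_k\ge\kappa/2\}$. This is an initial interval of steps, and $|P|\le2R/\kappa$. If $|P|=h$, then $R\ge\kappa h/2$ and we are done. Otherwise, Lemma 1 applied at step $|P|+1$ gives
$$\sum_{k\in P}\mathrm{cost}_k\ge\kappa/2.\tag{4}$$

Fix $m\in P$. Apply (2) with the single set $D=\{m,\dots,n\}\setminus Q$, on which $\lambda_k\le e^{\beta\kappa/4}$. Multiply by $\beta e^{-\beta\ell_m}$, and move the negative terms to the right. With $\phi(y)=y_+e^{-y}$, we obtain
$$\frac1C\sum_{k=m}^h\beta(b_k-\ell_m)_+\le\sum_{k\in Q}\phi(\beta\ell_m-\beta b_k)+\beta R\,e^{-\beta(\ell_m-\kappa/4)}.\tag{5}$$

Partition $P$ into intervals $J$ according to the value of $\lfloor\beta\ell_k\rfloor$, and let $m_J$ be the first step of $J$. For $k\in J$,
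$$\beta\,\mathrm{cost}_k\le1+\beta(b_k-\ell_{m_J})_+.$$
We sum (5) over the steps $m_J$. The numbers $\beta\ell_{m_J}$ lie in distinct unit intervals, and all are at least $\beta\kappa/2$. Since $\phi$ is unimodal, for each $k$ we have
$$\sum_J\phi(\beta\ell_{m_J}-\beta b_k)\le\int\phi+2\max\phi=1+2/e<2.$$
Similarly,
$$\sum_J\beta e^{-\beta(\ell_{m_J}-\kappa/4)}\le3\beta e^{-\beta\kappa/4}\le5/\kappa.$$
Combining these bounds,
$$\beta\sum_{k\in P}\mathrm{cost}_k\le|P|+C\big(2|Q|+5R/\kappa\big)\le15CR/\kappa.$$
Together with (4), this gives $R\ge\kappa^2\beta/(30C)$. ∎

### A.3 Individual agents: proof of Theorem 3

The arms are i.i.d., so all algorithms have the same $b_1=\ell_1$, the same first weight $w_*=e^{\beta\ell_1}$, and the same $\ell_2$. Moreover $\gamma:=\ell_1-\ell_2>0$, because one success raises an arm's posterior mean above the common prior mean.

**Step 1: the first-order condition.** Give each principal a sequence of independent waiting times $w_k\xi_k$, $k\le T$, where the $\xi_k$ are standard exponentials. A principal's $k$-th agent arrives at time $\sum_{l\le k}w_l\xi_l$. By memorylessness, the first $T$ arrivals follow the law of the public-shares market.

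Fix a principal, and let its rivals use any mixed strategies. Let $Y_j$ be the time of the $(T-j+1)$-st arrival among the rivals, and let $Z_j=Y_j-\sum_{l\le j}w_l\xi_l$. The principal gets at least $j$ agents exactly when $Z_j>0$. So its payoff is $U=\sum_{j\le T}\Pr[Z_j>0]$.

Let $\xi$ be another independent standard exponential, and define
$$\Lambda_j(w)=\Pr[0<Z_j<w\xi].$$
For $v>0$, the derivative of $\Pr[w\xi_k<v]$ with respect to $\ln w$ is
$$-(v/w)e^{-v/w}=-\Pr[w\xi_k<v<w\xi_k+w\xi].$$
This is bounded and continuous. Hence $U$ is continuously differentiable, with
$$\frac{\partial U}{\partial b_k}=-\beta\lambda_k,\qquad\lambda_k:=\sum_{j\ge k}\Lambda_j(w_k)>0.$$
The set of curves is convex, so every best response minimizes $\sum_k\lambda_kb'_k$.

**Step 2: the first weight dominates.** The first rival arrival is exponential with rate $\theta=(N-1)/w_*$. It is independent of the remaining time until $Y_j$. So $Z_j$ is this exponential plus an independent variable, and its density has the form $e^{-\theta z}\nu_j(z)$ with $\nu_j$ non-decreasing. Therefore
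$$(1/w+\theta)\,\Lambda_j(w)=\mathbb E\,\nu_j\Big(\frac{\xi}{1/w+\theta}\Big)$$
is non-decreasing in $w$. For $k>m$ with $w_k\le w_m$, it follows that
$$\lambda_k\le\lambda_m\,w_k\,(1/w_m+\theta).\tag{6}$$

Suppose a best response has $b_m>\ell_1-\gamma/2$ for some $m\ge2$. Since $\ell_m\le\ell_1-\gamma$, we have $\mathrm{cost}_m>\gamma/2$. Apply (2) with $D=\emptyset$, and then (6):
$$\lambda_m\gamma/2\le\sum_{k>m:\ b_k<\ell_m}\lambda_k\le T\lambda_me^{\beta\ell_m}(1/w_m+\theta)\le NT\lambda_me^{-\beta\gamma/2}.$$
This is impossible if $\beta_0$ is large enough. So $w_m\le w_*e^{-\beta\gamma/2}$ for all $m\ge2$. Increasing $\beta_0$ if needed, every best response satisfies
$$\sum_{k=2}^Tw_k\le w_*/4.\tag{7}$$

**Step 3: the equilibrium weights.** In equilibrium, (7) holds almost surely for every principal. We claim that for some $c=c(N)>0$, all $j$, and all $k\ge2$,
$$c\,w_k/w_*\le\Lambda_j(w_k)\le w_k/w_*.$$

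Condition on everything except the principal's first waiting time $w_*\xi_1$. The event defining $\Lambda_j(w_k)$ then places that waiting time in an interval of length $w_k\xi$. Its density is at most $1/w_*$, which gives the upper bound.

For the lower bound, consider the following three events:

- Each rival's first waiting time lies in $[w_*,2w_*]$.
- Each principal's remaining waiting times sum to at most $w_*/2$.
- $\xi\in[\frac12,1]$.

By independence, (7) and Markov's inequality, they hold together with probability bounded below in terms of $N$. When they hold, the interval lies in $[0,3w_*]$ and has length at least $w_k/2$. The density there is at least $e^{-3}/w_*$. This proves the claim.

Put $d_k=T-k+1$. After rescaling, the weights satisfy
$$c\,w_kd_k/T\le\lambda_k\le w_kd_k/T.\tag{8}$$
For $k=1$ we may redefine $\lambda_1=w_1$, since $b_1$ is the same for all algorithms. Thus Lemma 2 applies with $n=T$, $h=\lceil T/2\rceil$ and $C=2/c$.

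**Step 4: the second half of the horizon.** Let $\bar\ell=\mathrm{Reg}(h)/h$. For $m>h$ we have $\ell_m\le\bar\ell$, so (2) with $D=\emptyset$ gives $\sum_{k\ge m}\lambda_k(b_k-\bar\ell)\le0$. The positive terms have $w_k\ge e^{\beta\bar\ell}$, and the negative terms have $w_k\le e^{\beta\bar\ell}$. By (8),
$$c\sum_{k\ge m}d_k(b_k-\bar\ell)_+\le\bar\ell\sum_{k\ge m}d_k\le\bar\ell\,d_m^2.$$
So the steps with $d_k\in(d_m/2,d_m]$ contribute at most $2\bar\ell d_m/c$ to $\sum_k(b_k-\bar\ell)_+$. Start from $m=h+1$, halve $d_m$ repeatedly, and sum. This yields
$$\mathrm{Reg}(T)\le(2+4/c)\,\mathrm{Reg}(h).$$
Lemma 2(a) with $\eta=1/(4+8/c)$ now gives $\mathrm{Reg}(T)=O(\mathrm{OPT}(T)+\beta)$. The prior is regular, so Lemma 2(b) gives $\mathrm{Reg}(T)=\Omega(\min\{T,\beta\})$. Also $\mathrm{OPT}(T)\le\mathrm{Reg}(T)\le T$.

The market regret is at most the sum of the principals' expected values of $\mathrm{Reg}(T)$. Conversely, given any algorithms that satisfy (7), principal 1 serves all $T$ agents with probability bounded below in terms of $N$. Indeed, it suffices that its waiting times sum to at most $w_*$ and that every rival's first waiting time exceeds $w_*$. So the market regret has the claimed order. ∎

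### A.4 First-mover advantage: proof of Theorem 4

Write $S=S(X)$ and $R=\mathrm{OPT}(T)$. By Theorem 1 and the first-order condition, the incumbent's curve minimizes $\sum_k\lambda_kb'_k$. Here $\lambda_k=0$ for $k\le X$, and $\lambda_k=w_k$ on later steps that are served in full. At most one further step is served in part, and it has $\lambda_k\le w_k$. We consider only the served steps after the head start, of which there are at most $T$.

Fix a class $j$. Apply (2) with the single set $D$ of steps of class at most $j$, and with $m=\min D$. As in Appendix A.2, the first sum is nonnegative. So the full steps of class $j$ have total regret at most $2R$.

Let $j_0=\lfloor2\beta S/\ln2\rfloor$, and call a step *high* if its class exceeds $j_0$. High steps have $b_k\ge2S$. Consider the algorithm that attains simple regret $S$ during the head start, plays the resulting arm on high steps, and runs a fresh optimal algorithm on the remaining steps. Comparing with it,
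$$\sum_{k\text{ high}}\lambda_k\,b_k/2\le\sum_{k\text{ high}}\lambda_k(b_k-S)\le2^{j_0+1}R.$$
So the full high steps also have total regret at most $2R$. The incumbent's regret is therefore at most
$$X+1+(2j_0+4)R\le X+1+(4+6\beta S)R.$$

For the entrant, observe that
$$\min\{x_2,1\}\,e^{\beta S(0)}\le\Phi_2(x_2)=\Phi_1(x_1)\le Te^{\beta S}.$$
If $\beta>2\ln(T)/S(0)$, this gives $x_2<1$. Otherwise $\beta=O(\log T)$. In that case, either $x_2<1$, or Lemma 2(a) applies with $C=1$, $\eta=1/2$, $h=\lfloor x_2\rfloor$ and $n=\lceil x_2\rceil$. It bounds the entrant's regret by $O(R+\log T)$. ∎

### A.5 Random agents: proof of Theorem 5 and Corollary 2

**Two facts about the prior.** Let $\Delta>0$ be the smallest gap between two coordinates of any vector in the support. By Hoeffding's inequality, Explore-First has $\mathrm{BIR}$ at most $K\exp(-\lfloor L/K\rfloor\Delta^2/2)$ after step $L$. In particular, $S(X)$ decays exponentially and $\mathrm{OPT}(T)=O(\log T)$.

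In the other direction, there are constants $c_0,C_0>0$ such that every algorithm satisfies
$$b_k\ge c_0\exp\big(-C_0\,\mathrm{Reg}(k)\big)\quad\text{for all }k.\tag{9}$$
To prove this, take the arms $a,j$ from Appendix A.1. Let $v=(\underline\mu_1,\dots,\underline\mu_K)$, and let $v'$ be $v$ with coordinate $j$ raised to $\overline\mu_j$. Both vectors have prior probability at least some $\pi_0>0$. Arm $a$ is best under $v$ but not under $v'$.

Under $v$, the expected number of pulls of $j$ before step $k$ is at most $\mathrm{Reg}(k)/(\pi_0\Delta)$. Each pull contributes a finite constant to the KL divergence between the laws of the history under $v$ and $v'$. So this divergence is at most $C_0\mathrm{Reg}(k)$. The Bretagnolle–Huber inequality then gives
$$\Pr\nolimits_v[a_k\ne a]+\Pr\nolimits_{v'}[a_k=a]\ge\tfrac12e^{-C_0\mathrm{Reg}(k)}$$
(Lattimore and Szepesvári, 2020, Lemma 15.1 and Theorem 14.2). This proves (9) with $c_0=\pi_0\Delta/2$.

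Summing (9) gives $\mathrm{OPT}(n)\ge nc_0e^{-C_0\mathrm{OPT}(n)}$, so $\mathrm{OPT}(n)=\Omega(\log(n+1))$. Some principal always serves at least $T/2$ agents, so the market regret is always $\Omega(\log T)$.

**Part (a).** We give the proof for the hidden-shares market. In the large market, sums over agents become integrals and the counts are deterministic, so the same estimates apply.

Let $d=\frac12-\epsilon$. We may assume that $T\ge8/d$. Put
$$t_0=\lfloor dT/8\rfloor,\qquad n_0=\lfloor(\tfrac12-\tfrac d2)T\rfloor,\qquad L=\lfloor\epsilon t_0/2\rfloor.$$
Suppose principal 1 runs Explore-First with parameter $L$. It attracts each agent with probability at least $\epsilon$. By the Chernoff bound, it finishes exploring by time $t_0$, except with probability $e^{-\epsilon t_0/8}$. So at all times $t>t_0$, whatever its rival does, $B_1\le C_1e^{-c_1T}$ for some constants $C_1,c_1>0$. Define
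$$\eta=\max\Big\{\frac{23}{\beta d},\ \frac{8C_1}{d}e^{-c_1T}\Big\}.$$
Call an algorithm *precise* if $b_k<\eta$ for some $k\le n_0$.

*Explore-First beats every algorithm that is not precise.* We show by induction that each agent $t>t_0$ chooses principal 1 with probability at least $\frac12+\frac{7d}8$. If this holds before time $t$, then the rival's count $n_2$ at time $t$ satisfies
$$\mathbb E[n_2]\le t_0+(\tfrac12-\tfrac{7d}8)T\le(\tfrac12-\tfrac{3d}4)T.$$
Since $n_0\ge(\frac12-\frac{5d}8)T$, Markov's inequality gives $\Pr[n_2<n_0]\ge d/4$. The rival is not precise, so $B_2\ge\eta d/4$. Also $B_1\le\eta d/8$. Hence principal 1 is chosen with probability at least
$$f(\eta d/8)\ge\tfrac12+d-2d\,e^{-23/8}\ge\tfrac12+\tfrac{7d}8,$$
which completes the induction. The first $t_0\le T/16$ agents choose principal 1 with probability at least $\frac12-d$. In total, it attracts at least $(\frac12+\frac{3d}4)T$ agents in expectation.

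*Equilibrium algorithms are often precise.* Fix a $\delta$-equilibrium. The game is symmetric and constant-sum, so a principal can get $T/2$ by copying its rival's mixed strategy. Hence both payoffs are within $\delta T$ of $T/2$, and no deviation earns more than $(\frac12+2\delta)T$.

Let $\pi$ be the probability that principal 2's algorithm is not precise. Explore-First earns at least $(\frac12-d)T$ against any algorithm. Therefore
$$\tfrac{3d}4\pi-d(1-\pi)\le2\delta=d/20,$$
which gives $\pi\le0.6$. The same holds for principal 1. For $\beta=\infty$ we have $\eta=e^{-\Omega(T)}$, so this proves the second statement of Corollary 2.

*Precision is paid for.* Let $u(A)$ be principal 2's expected payoff from algorithm $A$ against principal 1's equilibrium strategy. For $A$ drawn from principal 2's strategy, the variable $(\frac12+2\delta)T-u(A)$ is nonnegative and has mean at most $3\delta T$. By Markov's inequality, $u(A)\ge(\frac12-\frac d4)T$ with probability at least $1-12\delta/d=0.7$.

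So with probability at least $0.1$, the algorithm $A$ satisfies this bound and is precise. Such an algorithm serves at least $n_0$ agents with probability at least $d/4$. By (9), it has $\mathrm{Reg}(n_0)\ge C_0^{-1}\ln(c_0/\eta)$. The market regret is thus at least
$$\frac{d}{40C_0}\ln\frac{c_0}{\eta}=\Omega\big(\min\{T,\log\beta\}\big)-O(1).$$
Together with the $\Omega(\log T)$ bound, this proves (a) and the first statement of Corollary 2.

**Part (b).** Let $\psi(x)=f(x)-\frac12$. Since $\beta\ge1$, we have $dx/3\le\psi(x)\le\frac12$ on $[0,1]$. Also, $f$ is $(\beta/4)$-Lipschitz. For principal $i$'s curve, define
$$\Psi_i(x)=\int_0^x\psi\big(b^i_{\lceil u\rceil}\big)\,du.$$

Let principal 1 deviate to Explore-First, with $L=O(\log\beta T)$ chosen so that its $\mathrm{BIR}$ after step $L$ is at most $1/(\beta T)$. It finishes exploring by time $L/\epsilon$. From then on, it attracts agents at rate at least $\frac12+\psi(B_2)-\frac1{4T}$. Put $s=L/\epsilon+\frac14$, and let $x$ be the mass that principal 2 attracts. Then
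$$T-x\ge\tfrac T2-s+\int_0^T\psi(B_2(t))\,dt\ge\tfrac T2-s+\Psi_2(x).$$
In particular, $\frac T2-x+s\ge\Psi_2(x)\ge0$. It follows that
$$\Psi_2(T/2)\le\Psi_2(x)+(\tfrac T2-x)_+\le2(\tfrac T2-x+s).$$
The deviation is not profitable, so $\mathbb E[x]\ge T/2$, and hence $\mathbb E[\Psi_2(T/2)]\le2s$. By symmetry, the same bound holds for $\Psi_1$.

Now fix any two realized algorithms, and suppose principal 1 attracts mass $x_1\ge T/2$. Principal 2 attracts agents at rate at least $\epsilon$, and attracts at most $T/2$ in total. Thus
$$x_1-\tfrac T2\le\int_0^T\psi(B_2(t))\,dt\le\Psi_2(T/2)/\epsilon.$$
The first $T/2$ units served by principal $i$ incur regret at most $3\Psi_i(T/2)/d$. So the market regret is at most
$$(3/d+1/\epsilon)\big(\Psi_1(T/2)+\Psi_2(T/2)\big).$$
The same bound holds if principal 2 attracts the larger mass. Its expectation is $O(s)=O(\log\beta T)$, and the market regret never exceeds $T$. ∎
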